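# A short, self-contained proof that capacity constraints characterize generalized median mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Chan, Lee and Parkes showed that a mechanism locating one facility of limited capacity on [0,1] is dominant-strategy incentive compatible if and only if it is a generalized median mechanism. Their proof relies on a representation theorem of Border and Jordan. We give a one-page proof that quotes no result, and in which the representation follows from a single inequality. We also show that a tie-breaking convention implicit in the original proof is necessary.

## 1. The theorem

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents. A *mechanism* is a function $M:[0,1]^n\to[0,1]$ from reported locations to a facility location. The facility has capacity $k\in\{1,\dots,n\}$.

An *instance* consists of true locations $t_1,\dots,t_n\in[0,1]$ and a tie-breaking order on $N$. When the facility is at $s$, the agents are ranked by their true distance from $s$, with ties broken by that order. The first $k$ are served, and the utilities are

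$$
u_i(s)=\begin{cases}1-|t_i-s|&\text{if $i$ is served,}\\ 0&\text{otherwise.}\end{cases}
$$

In [1] these utilities arise from a game. Each agent either stays home for payoff $0$ or travels her distance $d$. The highest-ranked travellers, up to $k$ of them, get $1-d$, and other travellers get $-d$. It is an equilibrium for exactly the top $k$ agents to travel, and every equilibrium has the payoffs above. Indeed, a top-$k$ agent is served whenever she travels, so she gets $1-d$. Any other agent can secure $0$. To get more she would need $d<1$, but then all top-$k$ agents strictly prefer to travel and they fill the facility.

The mechanism is *dominant-strategy incentive compatible (DIC) for $k$* if, in every instance,

$$u_i(M(x))\ge u_i(M(y))$$

whenever the report profiles $x,y$ differ only in coordinate $i$ and $x_i=t_i$. The other agents' reports need not be truthful.

For $S\subseteq N$ write $m_S(x)=\max_{i\in S}x_i$, with $m_\emptyset(x)=0$. The mechanism is a *generalized median mechanism (GMM)* if there are constants $a_S$ such that

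$$M(x)=\min_{S\subseteq N}\max\{a_S,\,m_S(x)\}\qquad\text{for all }x.$$

**Theorem 1** (Aziz, Chan, Lee and Parkes [1]). *For a mechanism $M$, the following are equivalent:*

1. *$M$ is a GMM;*
2. *$M$ is DIC for some $k<n$;*
3. *$M$ is DIC for every $k\le n$.*

No anonymity, unanimity or continuity is assumed.

The model in [1] mentions "some deterministic tie-breaking rule", but the proofs there choose the order together with the locations ("assume agent $i$ has the highest priority in the tie-breaking rule"). We therefore make the order part of the instance. Section 4 shows that the theorem is false if any single rule is fixed in advance.

## 2. Previous proofs and what is new

The only proof of Theorem 1 that I know is the original one. My comparisons refer to its arXiv version. It passes through *uncompromisingness*: an agent strictly on one side of the outcome cannot change it by another report weakly on that side. It derives this property from DIC using three test instances, and recovers DIC from it by a further case analysis. It then quotes Border and Jordan's theorem [3] that the uncompromising mechanisms are exactly the GMMs. Later work [2] proves truthfulness of percentile mechanisms in an extension to several facilities.

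The quoted theorem is a version of Moulin's min–max theorem [6], which Moulin proved by induction on the number of agents. See also Weymark [8] and, in lattice terms, Marichal's median decomposition [5]. A recent treatment by Jennings, Laraki, Puppe and Varloot [4] proves monotonicity, then two piecewise "phantom function" representations, and then obtains Moulin's formula by cases.

The contribution here is a simpler proof of the whole theorem, including the part that [1] quotes.

- **The representation comes from one inequality,** $(\ast)$ below. It needs no recursive expansion of a formula, no monotonicity or continuity lemma, and no passage to extreme reports. Reports that coincide with the outcome need no separate case.
- **Uncompromisingness is bypassed.** We use a betweenness condition that matches the incentive constraint directly. This removes the third test instance from the necessity proof and the case analysis from the sufficiency proof.

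Section 4 also appears to be new. It is not used in the proof of Theorem 1.

Several ingredients are known. Condition (B) below is the usual form of strategy-proofness for single-peaked preferences (Axiom 1 in [4]), so Steps 1 and 2 reprove Moulin's theorem. Changing reports one at a time is standard. Taking a minimum of one max-term per data point is an idea from interpolation by Sugeno integrals; see [7]. The observation about ranks in Step 3 and the two placements in Step 4 come from [1].

## 3. Proof of Theorem 1

Consider the following condition, in which "between" includes the endpoints.

> **(B)** If $x,y$ differ only in coordinate $i$, then $M(x)$ lies between $x_i$ and $M(y)$.

Applying (B) to each pair in both orders shows that it is equivalent to:

> **(B′)** If $x,y$ differ only in coordinate $i$ and $M(x)<M(y)$, then $x_i\le M(x)$ and $M(y)\le y_i$.

In words, an agent whose old report is above the outcome cannot raise it, and no agent can raise it beyond her new report.

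Statement 3 trivially implies statement 2, so the following four steps prove the theorem.

### Step 1. Every GMM satisfies (B′).

Let $x,y$ differ only in coordinate $i$, with $M(x)<M(y)$. Choose $S$ attaining the minimum at $x$. Then

$$\max\{a_S,m_S(x)\}=M(x)<M(y)\le\max\{a_S,m_S(y)\}.$$

The maximum has increased and only coordinate $i$ has changed. Hence $i\in S$ and the right-hand side equals $y_i$. These two facts give $x_i\le M(x)$ and $M(y)\le y_i$.

### Step 2. (B′) implies that $M$ is a GMM.

Let $L(x)=\{i:x_i\le M(x)\}$. We claim that for all profiles $x$ and $y$,

$$M(y)\le\max\{M(x),\,m_{L(x)}(y)\}.\tag{$\ast$}$$

Turn $x$ into $y$ one report at a time, starting with the agents outside $L(x)$. None of these agents raises the outcome: when her turn comes, it is still at most $M(x)$, hence strictly below her old report. Each remaining agent $i\in L(x)$ either does not raise the outcome or raises it to at most $y_i$. This proves $(\ast)$.

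Now put

$$a_S=\inf\{M(x):L(x)=S\},$$

with $a_S=1$ if there is no such $x$. Taking the infimum in $(\ast)$ gives $M(y)\le\max\{a_S,m_S(y)\}$ for every $S$. Equality holds for $S=L(y)$, since then both $a_S$ and $m_S(y)$ are at most $M(y)$. So $M$ is a GMM.

### Step 3. (B) implies DIC for every $k$.

Fix an instance. Suppose agent $i$ obtains $s$ by reporting $t_i$, and $s'$ by lying. By (B), $s$ lies between $t_i$ and $s'$. Moving the facility from $s$ to $s'$ therefore increases her distance by exactly $|s-s'|$, and anyone else's by at most that much. So everyone ranked ahead of her at $s$ is still ahead of her at $s'$. If she is served at $s'$, she is thus also served at $s$, at no greater distance. Since utilities are nonnegative, $u_i(s)\ge u_i(s')$.

### Step 4. DIC for some $k<n$ implies (B).

Suppose (B) fails for $x,y,i$. Put $s=M(x)$ and $s'=M(y)$, and give agent $i$ the true location $t_i=x_i$. Then $t_i$ and $s'$ lie strictly on the same side of $s$. By symmetry, assume that both exceed $s$. We keep the other agents' reports fixed and choose their true locations.

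- **If $s<s'\le t_i$,** put all the others at $1$ and let $i$ win ties. She is ranked first at both $s$ and $s'$, and $s'$ is strictly closer to her.
- **If $s<t_i<s'$,** put all the others at $s$. At $s$ she is ranked last and gets $0$, because $k<n$. At $s'$ she is ranked first and gets $1-(s'-t_i)\ge t_i>0$.

In both cases $u_i(s')>u_i(s)$, contradicting DIC. ∎

**Remark.** As in [1], the linear form of the utility is unimportant. The same proof works when $1-d$ is replaced by any nonnegative, strictly decreasing function of $d\in[0,1]$, which may depend on the agent.

## 4. The role of ties

This section justifies the convention of Section 1. A *tie-breaking rule* specifies one order on $N$ for each profile of true locations and each facility location. A fixed order is a special case.

**Proposition 2.** *If DIC is defined using any single tie-breaking rule, then the three statements of Theorem 1 are not equivalent.*

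*Proof.* Suppose they are equivalent, and take $k=1$. Then every GMM is DIC. Let $i$ be an agent who is not served when the facility and all agents are at $1$.

We first show that if $t_i=1$, then $u_i(s)=0$ for all $s\le 1/3$. If some other agent is not at $1$, that agent is strictly closer to $s$. If all agents are at $1$, then DIC of the dictatorship $x\mapsto x_i$, which is a GMM, gives $u_i(s)\le u_i(1)=0$.

Now define

$$M(x)=\begin{cases}\min\{x_i,1/3\}&\text{if }x_i<1,\\ 0&\text{if }x_i=1.\end{cases}$$

Only agent $i$ affects the outcome. If $t_i=1$, she gets $0$ whatever she reports. If $t_i<1$, her truthful outcome and her set of attainable outcomes are the same as under the GMM $x\mapsto\min\{x_i,1/3\}$, so she has no profitable lie.

Thus $M$ is DIC for $k=1<n$. But every GMM is nondecreasing in each report and $M$ is not, a contradiction. ∎

For a fixed order, the failure is confined to endpoint reports, and the proof in Section 3 describes it exactly.

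**Proposition 3.** *Fix one tie-breaking order and a capacity $k<n$. Call a triple $(x,y,i)$ in (B) exceptional if $i$ is not among the first $k$ agents of the order, $x_i\in\{0,1\}$, and $|x_i-M(y)|\ge 1/2$. Then $M$ is DIC for $k$ under this order if and only if (B) holds for all non-exceptional triples.*

*In particular, such an $M$ agrees with a GMM on $(0,1)^n$, and it is a GMM if it is continuous.*

*Proof.* In an exceptional triple with $t_i=x_i$, nobody is farther from $M(y)$ than $i$ is. The first $k$ agents of the order therefore outrank her, and the lie earns $0$. Together with Step 3, this proves sufficiency.

For necessity, Step 4 needs to choose the order only when $s<s'\le t_i=1$, up to symmetry. If $i$ is among the first $k$ agents of the order, the same placement still serves her at both $s$ and $s'$. If $s'>1/2$, put the others at $0$ instead. She is then served at $s'$, which is closer to her than $s$. So every non-exceptional failure of (B) gives a profitable lie.

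Finally, (B) holds for all profiles in $(0,1)^n$. Step 2 applies verbatim on this cube, because changing $x$ into $y$ one report at a time never leaves it. The last assertion follows since GMMs are continuous. ∎

## References

1. H. Aziz, H. Chan, B. E. Lee and D. C. Parkes. The capacity constrained facility location problem. *Games and Economic Behavior* 124 (2020), 478–490. arXiv:1806.00960.
2. G. Auricchio, H. J. Clough and J. Zhang. Mechanism design for locating facilities with capacities with insufficient resources. arXiv:2407.18547 (2024).
3. K. C. Border and J. S. Jordan. Straightforward elections, unanimity and phantom voters. *Review of Economic Studies* 50 (1983), 153–170.
4. A. B. Jennings, R. Laraki, C. Puppe and E. M. Varloot. New characterizations of strategy-proofness under single-peakedness. *Mathematical Programming* (2023), doi:10.1007/s10107-023-02010-x. arXiv:2102.11686.
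5. J.-L. Marichal. Weighted lattice polynomials. *Discrete Mathematics* 309 (2009), 814–820. arXiv:0706.0570.
6. H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35 (1980), 437–455.
7. A. Rico, M. Grabisch, Ch. Labreuche and A. Chateauneuf. Preference modeling on totally ordered sets by the Sugeno integral. *Discrete Applied Mathematics* 147 (2005), 113–124.
8. J. A. Weymark. A unified approach to strategy-proofness for single-peaked preferences. *SERIEs* 2 (2011), 529–550.
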